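# Scaling limits of interacting lattice quantum fields by wavelets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the wavelet renormalization group of Morinelli, Morsella, Stottmeister and Tanimoto from free to interacting scalar fields. For the $P(\Phi)_2$ and $\Phi^4_3$ lattice Hamiltonians on a torus, at all values of the couplings, the renormalized ground states converge to a pure, non-Gaussian state. The spectra and the real-time correlation functions converge as well, and the limit is a time-zero net of local algebras with propagation speed one. No subsequences are taken. The results hold for all Daubechies wavelets of order $K\ge2$ and fail for $K=1$.

## 1 Introduction

To take the continuum limit of a Hamiltonian lattice model, one has to compare observables at different lattice spacings. Morinelli, Morsella, Stottmeister and Tanimoto [MMST] do this with maps built from the Daubechies scaling function of order $K$. Their main theorem concerns the free field on a torus. For $K\ge6$, the scaling limit of the lattice ground states generates the time-zero net of the continuum free field. They propose the same problem for interacting ground states, and point out that the free vacuum cannot replace these in more than one space dimension. We solve this problem for $P(\Phi)_2$ and $\Phi^4_3$.

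The scheme has since been applied to free fermions [OS]. A related scheme, based on the Dirichlet kernel and the Fock vacuum, has been applied to $P(\Phi)_2$ [RT]. The continuum models themselves are classical [G, GJ1, GJ2], and much is known about their Euclidean lattice approximations [GRS, BFS, HM, GH].

The closest work on $\Phi^4_3$ is that of Barashkov and Gunaratnam [BGu]. They prove the Markov property on cylinders and construct a Hamiltonian with discrete spectrum and a Perron–Frobenius ground state. Those properties of the continuum model are therefore not new, although we obtain them independently for our limit. What we add is the convergence of the Hamiltonian lattice models, including the momenta and the real-time evolution, together with irreducibility and causality of the limit. Lieb–Robinson bounds for quartic oscillators at fixed spacing were found recently in [SKK, LS]. For the free field, the Lieb–Robinson argument of [MMST] gives a speed of about $3.59$.

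Several ingredients come from earlier work:

- We use Polchinski's flow [P] in the stochastic form of Barashkov and Gubinelli [BG1, BG2].
- Large fields are controlled by Gaussian domination [FSS, FILS]. Using inequalities for ferromagnets as ultraviolet bounds is in the spirit of [BFS]. Quartic tails for the Euclidean measure were proved in [HS].
- The control argument of Section 4.2 is a relative of asymptotic coupling [HMS].
- Convergence on varying Hilbert spaces is understood as in [KS], and our commutator estimate adapts [NRSS].

### Summary of the formulation and results

Let $\omega^{(N)}_M$ be the ground state at level $N+M$, pulled back to level $N$ by the wavelet scaling map. We treat every polynomial interaction bounded below in one space dimension, every quartic interaction in two space dimensions, and the free field in any dimension. Theorem 5.6 states that, for $K\ge2$:

1. The states $\omega^{(N)}_M$ converge as $M\to\infty$. The scaling limit is regular and pure, and it is not quasi-free if the model is interacting.
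2. The lattice eigenvalues and real-time correlation functions converge to those of a positive Hamiltonian on the GNS space.
3. The local algebras do not depend on $K$ and form a time-zero net with propagation speed $c=1$.

For $K=1$ no limit point is regular.

The main difficulty is that finite-energy states might depend on degrees of freedom at the cutoff scale. Such states would be lost from the GNS space of the time-zero algebra. We exclude this by two estimates. A Poincaré inequality shows that a finite-energy state depends essentially only on the low spatial modes of the Euclidean field. An entropy bound then shows that only the time-zero values of these modes matter.

Section 2 fixes the setting. Section 3 removes the cutoff at positive temperature, and Section 4 proves the two estimates just described. Section 5 constructs the limit, and Section 6 lists what remains open.

## 2 Preliminaries

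### 2.1 Lattice fields and wavelet scaling maps

Let $\mathbb T=[-L,L)^d$ be the torus. Let $\Lambda_N\subset\mathbb T$ be the lattice of spacing $\varepsilon=\varepsilon_N=2^{-N}\varepsilon_0$, where $L/\varepsilon_0$ is a power of two. Integrals, norms and gradients on the lattice refer to the measure $\varepsilon^d\sum_x$.

On $\mathcal H_N=L^2(\mathbb R^{\Lambda_N},d\psi)$, the field $\Phi(q)$ multiplies by $(\psi,q)$, and $e^{i\Pi(p)}$ replaces the argument $\psi$ by $\psi+p$. The operators $W_N(q,p)=e^{i(\Phi(q)+\Pi(p))}$ generate the Weyl algebra $\mathcal W_N$. We write $\psi_{\le J}$ for the Fourier coefficients with $|k|\le J$. For large $N$ they range over a space independent of $N$. A *cylinder function* is a bounded measurable function of some $\psi_{\le J}$.

Let $\phi$ be the $d$-fold tensor power of the Daubechies scaling function of order $K$. It has compact support, and its integer translates are orthonormal and sum to one. For $K\ge2$ it is Hölder continuous with an exponent larger than $1/2$ [D, Chapter 7]. Let $\phi_{N,x}$ be the periodization of $\phi((\cdot-x)/\varepsilon_N)$, and set
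$$R^N_\infty q=\sum_{x\in\Lambda_N}q(x)\phi_{N,x},\qquad (I_Nq)(x)=\varepsilon_N^{-d}\int_{\mathbb T}\phi_{N,x}\,q .$$
The scaling maps of [MMST] are
$$\alpha^N_{N'}(W_N(q,p))=W_{N'}(I_{N'}R^N_\infty q,\ I_{N'}R^N_\infty p).\tag{2.1}$$
Their inductive limit is $\mathcal W_\infty$. For open $S\subset\mathbb T$, the subalgebra $\mathcal W_\infty(S)$ is generated by the $W_N(q,p)$ with $q,p$ carried by sites $x$ such that $\operatorname{supp}\phi_{N,x}\subset S$.

### 2.2 Lattice Hamiltonians

Put $\gamma=(1-\Delta_N)^{1/2}$, where $\Delta_N$ is the nearest-neighbour Laplacian. Then $\frac2\pi|k|\le\gamma(k)\le1+|k|$ in the Brillouin zone. Let $\bar C$ be the kernel of $(-\partial_\tau^2+\gamma^2)^{-1}$ on $\mathbb R\times\Lambda_N$, and put $a_N=\bar C(0)$ and $b_N=\int\bar C(z)^3dz$. With ${:}P{:}_c=e^{-c\partial^2/2}P$, define
$$H_N=\tfrac12(\Pi,\Pi)+\tfrac12(\Phi,\gamma^2\Phi)+\varepsilon^d\sum_x{:}P_N(\Phi(x)){:}_{a_N}-\text{const}.$$
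The constant is chosen so that the lowest eigenvalue is zero. We consider three cases.

- **(F)** $d\ge1$ and $P_N(u)=\frac12r_Nu^2$, with $r_N\to r>-1$.
- **(P)** $d=1$ and $P_N=P$ is a real polynomial of even degree $n\ge4$, with leading coefficient $g>0$.
- **(Q)** $d=2$ and $P_N(u)=\frac\lambda4u^4+\frac12\bar r u^2$, where $\bar r=r_N+6\lambda^2b_N$, $\lambda>0$ and $r_N\to r\in\mathbb R$. Here we put $n=4$ and $g=\lambda/4$.

Let $\Omega_N>0$ be the normalized ground state. The renormalized states are
$$\omega^{(N)}_M=\langle\Omega_{N+M},\alpha^N_{N+M}(\cdot)\Omega_{N+M}\rangle .$$
If they converge as $M\to\infty$, their limits define the *scaling limit* $\omega^{(\infty)}_\infty$ on $\mathcal W_\infty$.

### 2.3 Continuum field theory

Following [MMST], a *time-zero net* consists of an isotone family of von Neumann algebras $\mathcal A(S)$, a strongly continuous unitary representation $U$ of $\mathbb T\times\mathbb R$, and an invariant vector $\Omega$. Spatial translations must act covariantly, and the generator $H$ of time translations must be positive. There must also be a speed $c$ such that $e^{itH}\mathcal A(S)e^{-itH}$ commutes with $\mathcal A(S')$ whenever $\operatorname{dist}(S,S')>c|t|$.

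### 2.4 Three probabilistic inequalities

**(GD)** Consider a lattice field with action $\frac12(\varphi,-\Delta\varphi)$ plus any confining single-site potential, on a periodic box with even sides. The spacing may depend on the direction. For $w$ of mean zero [FSS, FILS],
$$\langle e^{(\varphi,w)}\rangle\le\exp\tfrac12(w,(-\Delta)^{-1}w).$$
By Trotter's formula this remains true when one direction is continuous.

**(PI)** A Gaussian measure conditioned on a closed convex set of positive measure satisfies the Poincaré inequality with constant one for the Cameron–Martin gradient [FU].

**(EB)** The law of Brownian motion plus an adapted drift $h$ has relative entropy at most $\frac12\mathbb E\int\|h\|^2$ with respect to Wiener measure [L].

We also use Pinsker's inequality and the elementary bound
$$\mathbb Q'(E)\le\frac{\operatorname{Ent}(\mathbb Q'|\mathbb Q)+\log2}{\log(1/\mathbb Q(E))}.\tag{2.2}$$

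## 3 Ultraviolet stability of the lattice models

We consider (P) and (Q) until the proof of Theorem 5.6, and take $N$ large. Implicit constants may depend on the model, on $L$ and on the inverse temperature $\beta$. They do not depend on $N$ or on the scales $\ell,\delta$. We write $o_\delta(1)$ for a quantity whose $\limsup$ in $N$ tends to zero as $\delta\to0$. Measures carry the total variation norm.

### 3.1 Decomposition into spatial scales

Let $X=(\mathbb R/\beta\mathbb Z)\times\Lambda_N$, with points $z=(\tau,x)$, and let $C=(-\partial_\tau^2+\gamma^2)^{-1}$ on $X$. We identify translation invariant operators with their kernels, and positive powers of kernels are pointwise. Write $d_yf=f(\cdot+y)-f$ and $\mathsf tf=f(0,\cdot)$.

Choose a real $\theta\in C_c^\infty((1,2))$ with $\int\theta(u)^2\frac{du}u=1$, and put $\chi(u)=\int_u^\infty\theta(v)^2\frac{dv}v$. For $0<\ell\le2$ define
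$$\sigma_\ell=\theta(\ell\gamma)(\partial_\tau+\gamma)^{-1},\qquad C_\ell=\int_0^\ell\sigma_u\sigma_u^*\,\frac{du}u=(1-\chi(\ell\gamma))C .$$
The operator $\sigma_\ell$ vanishes for $\ell$ below a constant multiple of $\varepsilon$.

At $\beta=\infty$ its spatial Fourier transform is $\theta(\ell\gamma(k))e^{-\tau\gamma(k)}1_{\tau>0}$. This is supported in $|k|\le\pi/\ell$, and its $k$-derivatives of order $j$ are $O(\ell^je^{-\tau/2\ell})$. Integration by parts and periodization give, for every $m$,
$$|\sigma_\ell(z)|\lesssim\ell^{-d}(1+|z|/\ell)^{-m},\qquad|\sigma_\ell\sigma_\ell^*(z)|\lesssim\ell^{1-d}(1+|z|/\ell)^{-m}.\tag{3.1}$$
A derivative or difference quotient costs a factor $\ell^{-1}$, apart from the jump of $\sigma_\ell$ at $\tau=0$. In particular $\|\sigma_\ell\|_1\lesssim\ell$. The same argument shows that $\chi(\ell\gamma)$ is uniformly bounded on $L^\infty$.

For $d=2$, integration over scales yields
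$$\begin{gathered}|C_\ell(z)|\lesssim(\varepsilon+|z|)^{-1}(1+|z|/\ell)^{-m},\\ \|d_y\sigma_\ell\|_1\lesssim|y|,\qquad\|d_yC_\ell\|_1\lesssim\ell|y|,\qquad\|d_yC_\ell\|_2^2\lesssim|y|.\end{gathered}\tag{3.2}$$
The first bound also holds for $\bar C$, with $\ell=2$. On $|\tau|\le\beta/2$, the difference $\bar C-C_\ell$ is $O((\ell+|z|)^{-1})$ and has Lipschitz constant $O(\ell^{-2})$. Thus $c_\ell=a_N-C_\ell(0)$ is $O(\ell^{-1})$. For $d=1$ it is $O(\log(4/\ell))$.

Under a probability $\mathbb P_0$, let $\varphi_\ell=\int_\ell^2\sigma_u\,d\xi_u$, where $\xi$ is a cylindrical Brownian motion on $L^2(X)$ in the time variable $-\log u$. Then $\varphi=\varphi_0$ has covariance $C$, and
$$\varphi_\ell=\chi(\ell\gamma)\varphi+B_\ell,\qquad B\text{ Gaussian and independent of }\varphi.\tag{3.3}$$
The field $\varphi_\ell$ has no spatial modes with $\gamma\ge2/\ell$, and it agrees with $\varphi$ on those with $\gamma\le1/\ell$. Put
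$$V(\varphi)=\int_X{:}P_N(\varphi){:}_{a_N},\qquad\mathsf M=e^{-V(\varphi)}\mathbb P_0,\qquad\mu=\mathsf M/\mathsf M(1).$$
By the Feynman–Kac formula, $\mu$ describes the Gibbs state of $H_N$. The decomposition (3.3) remains valid under $\mu$.

### 3.2 Effective potentials

We use the norms and thresholds
$$\|f\|_{(\ell)}=\|f\|_\infty+\ell^{1/4}\sup_{y\ne0}\frac{\|d_yf\|_\infty}{|y|^{1/4}},\qquad T_\ell=\begin{cases}\ell^{-1/(100n)}&\text{in case (P)},\\ \ell^{-51/100}&\text{in case (Q)}.\end{cases}$$

**Lemma 3.1.** *There are polynomials $V_\ell$, $0\le\ell\le1$, with $V_0=V$, such that $F_\ell=\sigma_\ell^*\nabla V_\ell$ satisfies*
$$\ell\partial_\ell V_\ell=\tfrac12\operatorname{Tr}(\sigma_\ell^*V_\ell''\sigma_\ell)-\tfrac12\|F_\ell\|_2^2+\mathcal R_\ell,\tag{3.4}$$
*and the following hold.*

*(a) On $\|f\|_\infty\le3T_\ell$ we have $\|F_\ell\|_\infty\lesssim\ell^{-3/5}$ and $|\mathcal R_\ell|\lesssim\ell^{1/2}$. On this set $F_\ell$ is Lipschitz in $L^2$ and in $L^\infty$, with constant $O(\ell^{-1/10})$.*

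*(b) On $\|f\|_{(\ell)}\le T_\ell$ we have $V_\ell(f)-V_1(0)=g\int f^n+o(T_\ell^n)$ as $\ell\to0$, uniformly in $N$.*

*(c) For fixed $\ell$, the function $V_\ell-V_1(0)$ is bounded and Lipschitz on $\|\cdot\|_{(\ell)}$-bounded sets, uniformly in $N$. If the $f_N$ have boundedly many spatial modes and converge in $C^{1/4}$, then $V_\ell(f_N)-V_\ell(0)$ converges.*

*(d) $V_1(0)=\beta\mathsf e_N+O(1)$, where $\mathsf e_N$ does not depend on $\beta$.*

*Proof.* In case (P) take $V_\ell(f)=\int{:}P(f){:}_{c_\ell}$. Then $\mathcal R_\ell=\frac12\|F_\ell\|_2^2$ and $\|F_\ell\|_\infty\lesssim\ell T_\ell^{n-1}\le1$. All assertions follow, with $\mathsf e_N=0$.

In case (Q), assign order one to $\lambda$ and order two to $\bar r$. Expand $-\log\mathbb E\,e^{-V(f+\zeta)}$, where $\zeta$ has covariance $C_\ell$, and let $V_\ell=V^{(1)}+V^{(2)}+V^{(3)}$ consist of the first three orders. The full formal series solves (3.4) with $\mathcal R=0$. Hence the truncation solves it with
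$$\mathcal R_\ell=\tfrac12\sum_{i,j\le3,\ i+j\ge4}(F^{(i)},F^{(j)}),\qquad F^{(j)}=\sigma_\ell^*\nabla V^{(j)} .$$

Let $U_j(z)$ be the $j$-th derivative of $\frac14{:}u^4{:}_{c_\ell}$ at $u=f(z)$, and put $\Sigma=\bar r\delta_0-6\lambda^2C_\ell^3$. Wick's theorem gives
$$\begin{aligned}
V^{(1)}={}&\lambda\int U_0,\\
V^{(2)}={}&\tfrac12(f,\Sigma f)-\tfrac{\lambda^2}2(U_1,C_\ell U_1)-\tfrac{\lambda^2}4(U_2,C_\ell^2U_2)-|X|\Big(\tfrac{\bar r}2c_\ell+\tfrac34\lambda^2\!\int C_\ell^4\Big),\\
V^{(3)}={}&-\lambda(f,\Sigma*C_\ell*U_1)-\tfrac\lambda2(C_\ell*\Sigma*C_\ell)(0)\int U_2\\
&+\frac{\lambda^3}6\sum_{i,j,k}\iiint\frac{C_\ell(z_1-z_2)^iC_\ell(z_2-z_3)^jC_\ell(z_3-z_1)^k}{i!\,j!\,k!}\,U_{i+k}(z_1)U_{i+j}(z_2)U_{j+k}(z_3).
\end{aligned}$$
The sum runs over $0\le i,j,k\le2$ with at most one index zero. Graphs with a triple line have been absorbed into $\Sigma$.

Put $\Lambda=\log(4/\ell)$. The bounds on $\bar C-C_\ell$ show that $m_\ell=\int\Sigma$ is $O(\Lambda)$. Moreover,
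$$\begin{aligned}\Sigma*f&=m_\ell f-6\lambda^2\!\int C_\ell(y)^3\,d_yf\,dy,\\(f,\Sigma f)&=m_\ell\|f\|_2^2+3\lambda^2\!\int C_\ell(y)^3\|d_yf\|_2^2\,dy.\end{aligned}\tag{3.5}$$
By (3.2) it follows that
$$\|\Sigma*\sigma_\ell\|_1\lesssim\ell\Lambda,\qquad\|\Sigma*C_\ell\|_1\lesssim\ell^2\Lambda,\qquad|(C_\ell*\Sigma*C_\ell)(0)|\lesssim\ell\Lambda,\qquad|(f,\Sigma f)|\lesssim\Lambda\|f\|_{(\ell)}^2 .$$

We also have $\|C_\ell^j\|_1\lesssim\ell^{3-j}$ and $\|C_\ell^j\|_{4/3}\lesssim\ell^{9/4-j}$ for $j=1,2$, and $\|C_\ell\|_2\lesssim\ell^{1/2}$. Consider a graph in the last sum other than the constant one $(2,2,2)$. Integrating its kernel in absolute value over two vertices gives $O(\ell^{6-i-j-k})$. For a triangle, use Young's inequality with exponents $\frac43,\frac43,2$.

Finally, a factor $c_\ell=O(\ell^{-1})$ replaces two fields. Thus $F^{(j)}$ is a sum of translation invariant $m$-linear terms, $m\le2j+1$, whose kernels have total variation
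$$O\big(\ell^{\,j+(m-3)/2}\Lambda^{j-1}\big),\qquad\text{in particular }O\big(\ell^{(m-1)/2}\big).\tag{3.6}$$
If $\|f\|_\infty\le A\ell^{-1/2}$ with $A\ge1$, this gives $\|F^{(j)}\|_\infty\lesssim A^{2j+1}\ell^{j-3/2}\Lambda^{j-1}$. Taking $A=3\ell^{-1/100}$ proves (a). The Lipschitz bounds follow from (3.6) by Hölder's inequality.

On the set in (b), the same estimates give
$$V_\ell(f)-V_\ell(0)=\tfrac\lambda4\int f^4+O(\ell^{-1}T_\ell^2).$$
Since $F_\ell(0)=0$, equation (3.4) and the case $m=1$ of (3.6) give $|\ell\partial_\ell V_\ell(0)|\lesssim\|\sigma_\ell\|_\infty\lesssim\ell^{-2}$. This proves (b) and the bounds in (c).

For the convergence in (c), note that $c_\ell$ converges, and that $C_\ell$ and $\bar C$ converge pointwise away from the origin. Write the terms containing $\Sigma$ by (3.5). Then all integrals, including the one defining $m_\ell$, converge by dominated convergence and (3.2).

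For (d), the formulas above give
$$\frac{V_1(0)}{|X|}=-3\lambda^2b_Nc_1-\tfrac34\lambda^2\int C_1^4+\tfrac92\lambda^3(C_1^2*C_1^2*C_1^2)(0)+O(1).$$
The function $\bar C-C_1$ is bounded, Lipschitz and equal to $c_1$ at the origin. Hence $\int C_1^4=\int\bar C^4-4b_Nc_1+O(1)$, and the terms $b_Nc_1$ cancel.

Both $C_1^2$ and $\bar C^2$ differ from $\bar C^21_{|\tau|\le\beta/8}$ by functions bounded in $L^{4/3}\cap L^2$. By Young's inequality, the triple convolution therefore differs by $O(1)$ from its analogue for $\bar C$. This proves (d). ∎

### 3.3 Removing the cutoff at positive temperature

Let $\bar\varphi$ be the mean of $\varphi$ over $X$, and let $\mu^h$ be the probability proportional to $e^{h\bar\varphi}\mu$. Put
$$\mathcal B_\delta=\{\|\varphi_\ell-\bar\varphi\|_{(\ell)}\le T_\ell/16\text{ for all }\ell\le\delta\}.$$

**Lemma 3.2.** *As $\delta\to0$, $\mu^h(\mathcal B_\delta^c)\to0$ uniformly in $N$ and $h\in\mathbb R$.*

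*Proof.* By (GD) and (3.3), each linear functional of $(\varphi_\ell-\bar\varphi)_{\ell\le1}$ is sub-Gaussian under $\mu^h$. Its variance proxy is at most a constant times its $\mathbb P_0$-variance. For $d=2$ and $\ell'\in[\ell,2\ell]$, the variances of $\varphi_\ell(z)$, $d_y\varphi_\ell(z)$ and $\varphi_\ell(z)-\varphi_{\ell'}(z)$ are, by (3.1),
$$O(\ell^{-1}),\qquad O(\ell^{-1}\min(1,|y|/\ell)),\qquad O(\ell^{-2}|\ell-\ell'|).$$
Dudley's chaining bound shows that the supremum of the norm over $[\ell,2\ell]$ exceeds a constant times $\ell^{-1/2}(\sqrt{\log(4/\ell)}+y)$ with probability at most $e^{-y^2}$. For $d=1$, replace $\ell^{-1/2}$ by $\sqrt{\log(4/\ell)}$. Now sum over dyadic $\ell\le\delta$. ∎

Let $\hat F_\ell(f)$ be $F_\ell$ applied to the pointwise truncation of $f$ to $[-3T_\ell,3T_\ell]$. For small $\delta$ consider the flow
$$\varphi_\ell=f+\zeta_\ell-\int_\ell^\delta\sigma_u\hat F_u(\varphi_u)\,\frac{du}u,\qquad0\le\ell\le\delta,\quad\zeta_\delta=0.\tag{3.7}$$
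By Lemma 3.1(a), this is a bijection between pairs $(f,\zeta)$ and paths. The integral is $O(\delta^{2/5})$ in supremum norm, hence at most one.

Let $\mathbb G_\delta$ and $\mathbb W_\delta$ be the $\mathbb P_0$-laws of $\varphi_\delta$ and of $(\varphi_\ell-\varphi_\delta)_{\ell\le\delta}$. Define the convex sets
$$\mathcal G_\delta=\{f:\|f\|_{(\delta)}\le T_\delta\},\qquad\mathcal K_\delta=\{\zeta:\|\zeta_\ell\|_\infty\le T_\ell\text{ for all }\ell\le\delta\}.$$
Their Gaussian probabilities tend to one, by the chaining bound above. Let $\mathbf m$ be the probability proportional to $1_{\mathcal G_\delta}e^{-V_\delta}\mathbb G_\delta$, and let $\mathbf p$ be $\mathbb W_\delta$ conditioned on $\mathcal K_\delta$.

Let $\mathcal E_\delta$ be the image of $\mathcal G_\delta\times\mathcal K_\delta$ under (3.7). On $\mathcal E_\delta$ the truncation is inactive. For small $\delta$ we also have
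$$\mathcal B_\delta\cap\{|\bar\varphi|\le T_\delta/4\}\subset\mathcal E_\delta.\tag{3.8}$$

**Proposition 3.3.**

*(i) $\mathsf M(1)\asymp e^{-V_1(0)}$, and $\log\mu(e^{h\bar\varphi})\lesssim1+|h|^{4/3}$.*

*(ii) $\mu(\mathcal E_\delta)=1-o_\delta(1)$. The image of $\mathbf m\otimes\mathbf p$ under (3.7) has density uniformly $1+o_\delta(1)$ with respect to $\mu|_{\mathcal E_\delta}$.*

*(iii) For each $J$, the law of the path $\tau\mapsto\varphi(\tau,\cdot)_{\le J}$ converges in total variation as $N\to\infty$.*

*(iv) $\sup_N\operatorname{Tr}e^{-\beta H_N}<\infty$ for every $\beta>0$.*

*Proof.* Itô's formula and (3.4) give
$$e^{-V(\varphi)}=e^{-V_\delta(\varphi_\delta)}\exp\Big(-\!\int(F_\ell,d\xi_\ell)-\tfrac12\!\int_0^\delta\|F_\ell\|_2^2\,\frac{d\ell}\ell\Big)\exp\int_0^\delta\mathcal R_\ell\,\frac{d\ell}\ell .$$
On $\mathcal E_\delta$ we may replace $F$ by $\hat F$, which is bounded for fixed $N$. Girsanov's theorem then shows that, in the coordinates $(f,\zeta)$,
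$$\mathsf M=e^{O(\sqrt\delta)}\,e^{-V_\delta(f)}\,\mathbb G_\delta(df)\,\mathbb W_\delta(d\zeta)\qquad\text{on }\mathcal G_\delta\times\mathcal K_\delta.\tag{3.9}$$

Fix a small $\delta_0$. By (3.9) and Lemma 3.1(c), $\mathsf M(1)\gtrsim e^{-V_1(0)}$. By Lemma 3.2,
$$\mathsf M(e^{h\bar\varphi})\le2\,\mathsf M(e^{h\bar\varphi}1_{\mathcal B_{\delta_0}}).$$
Put $\delta_j=2^{-j}\delta_0$. The part of $\mathcal B_{\delta_0}$ where $T_{\delta_{j-1}}/4<|\bar\varphi|\le T_{\delta_j}/4$ lies in $\mathcal E_{\delta_j}$. On it, Lemma 3.1(b) and Jensen's inequality give $V_{\delta_j}(\varphi_{\delta_j})-V_1(0)\ge cT_{\delta_j}^n$. Applying (3.9) at each scale $\delta_j$, we obtain
$$\mathsf M(e^{h\bar\varphi})\lesssim e^{-V_1(0)}\sum_{j\ge0}\exp\big(|h|T_{\delta_j}-cT_{\delta_j}^n\big).$$
Since $n\ge4$, this proves (i). Assertion (ii) follows from (i), Lemma 3.2, (3.8) and (3.9).

For (iii), take $\delta<1/(1+J)$, so that the modes in question are modes of $f=\varphi_\delta$. Under $\mathbb G_\delta$ they are periodic Ornstein–Uhlenbeck processes with convergent frequencies. Their laws therefore converge in total variation. The finitely many remaining modes are independent of them. Realized with a common white noise, they converge in $C^{1/4}$ in probability.

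The norm of the limiting Gaussian field has no atom at $T_\delta$ [B, Section 4.4]. By Lemma 3.1(c), the weights $1_{\mathcal G_\delta}e^{-V_\delta+V_\delta(0)}$ converge boundedly in probability. So the marginal of $\mathbf m$ converges in total variation. Letting $\delta\to0$ and using (ii) proves (iii).

For (iv), the free partition function $\prod_k(1-e^{-\beta\gamma(k)})^{-1}$ lies between $1$ and a constant. Hence (i) and Lemma 3.1(d), used at $\beta$ and $2\beta$, give
$$(\operatorname{Tr}e^{-\beta H_N})^2\lesssim\operatorname{Tr}e^{-2\beta H_N}\le\operatorname{Tr}e^{-\beta H_N}.$$
The first inequality is insensitive to the additive constant in $H_N$, and the second uses $H_N\ge0$. ∎

Combining (i) with (GD), every linear functional $\mathcal L$ of the path $(\varphi_\ell)_{\ell\le1}$ satisfies
$$\|\mathcal L\|_{L^m(\mu)}\lesssim_m\|\mathcal L\|_{L^2(\mathbb P_0)}.\tag{3.10}$$

## 4 The time-zero fields

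In this section $\beta=1$, and $\nu=\rho\,d\psi$ is the law of $\psi=\mathsf t\varphi$ under $\mu$. Put $\mathcal D(G)=\int\|\nabla G\|_2^2\,d\nu$.

Let $Q_f$ be the law of $\mathsf t\varphi_0$ in (3.7) when $\zeta$ has law $\mathbb W_\delta$, and put $\mathbb Q=\mathbf m(df)Q_f(d\psi)$. By Proposition 3.3(ii), $\mathbb Q$ is within $o_\delta(1)$ of the $\mu$-law of $(\varphi_\delta,\psi)$. A superscript $p$ on a law denotes its image under $\psi\mapsto\psi+p$.

### 4.1 Poincaré inequalities

**Lemma 4.1.** *Let $G\in C^1$ with $|G|\le1$. There is a function $\bar G$ with $|\bar G|\le1$ such that*
$$\mathbb Q\big(|G(\psi)-\bar G(f)|^2\big)\lesssim\delta\,\mathcal D(G)+o_\delta(1).$$
*Moreover, $\operatorname{Var}_\nu G\le\kappa_\delta\,\mathcal D(G)+o_\delta(1)$, with $\kappa_\delta$ independent of $N$. The errors are uniform in $G$.*

*Proof.* Shift $\zeta_\ell$ by $\int_\ell^\delta\sigma_uh_u\frac{du}u$, where $\int\|h_u\|_2^2\frac{du}u=1$. Let $Y_\ell$ be the resulting change of $\varphi_\ell$, divided by the size of the shift. As operators between $L^2$-spaces, $\|\sigma_u\|\lesssim u$ and $\|\mathsf t\sigma_u\|\lesssim u^{1/2}$. Lemma 3.1(a) and Gronwall's inequality give $\|Y_\ell\|_2\lesssim\delta$, and then
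$$\|\mathsf tY_0\|_2\lesssim\delta^{1/2}+\delta\int_0^\delta u^{2/5}\,\frac{du}u\lesssim\delta^{1/2}.$$
Apply (PI) to $\mathbf p$, with $\bar G(f)$ the $\mathbf p$-mean of $G(\mathsf t\varphi_0)$. The law of $\mathsf t\varphi_0$ under $\mathbf m\otimes\mathbf p$ is at most $2\nu$. This proves the first bound.

The Cameron–Martin norm of $\mathbb G_\delta$ dominates $\|v\|_2$ and $\|\mathsf tv\|_2$. The same computation therefore shows that $\mathsf t\varphi_0$ is Lipschitz in these directions of $f$. Apply (PI) on $\mathcal G_\delta\times\mathcal K_\delta$. By Lemma 3.1(c), the weight $e^{-V_\delta}$ changes the Poincaré constant by a factor independent of $N$. Proposition 3.3(ii) now gives the second bound. ∎

### 4.2 Steering the time-zero field

Let $\mathsf hp=C\mathsf t^*(\mathsf tC\mathsf t^*)^{-1}p$. This function equals $p$ at $\tau=0$ and is annihilated by $-\partial_\tau^2+\gamma^2$ elsewhere. By the maximum principle, $\|\mathsf hp\|_\infty\le\|p\|_\infty$.

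**Lemma 4.2.**

*(a) Let $\mathbb Q'$ be the law of $(f,\mathsf tf+w)$, where $f\sim\mathbf m$ and $w\sim Q_0$ are independent. Then $\operatorname{Ent}(\mathbb Q'|\mathbb Q)\lesssim1$, uniformly in $\delta$.*

*(b) If $\mathsf tf=\mathsf tf'$, then $\operatorname{Ent}(Q_{f'}|Q_f)\lesssim\|f-f'\|_\infty^2$.*

*(c) For $s>1/2$ there is $\kappa>0$ such that, with $v=\chi(\delta\gamma)\mathsf hp$,*
$$\operatorname{Ent}(Q_f^p|Q_{f+v})\lesssim\delta^\kappa\|p\|_{C^s}^2\qquad\text{for all }f.$$

*Proof.* Let $\Theta$ be the orthogonal projection in $L^2(X)$ onto the range of $(\mathsf t(\partial_\tau+\gamma)^{-1})^*$. Then $\sigma_\ell\Theta=\mathsf h\mathsf t\sigma_\ell$, and hence $\mathsf t\sigma_\ell(1-\Theta)=0$.

In each spatial mode, $\Theta$ projects onto the function equal to $e^{-\gamma\tau}$ at time $-\tau$, $0<\tau<1$. If $w$ has only modes with $\gamma\ge1/\ell$, Cauchy–Schwarz therefore gives
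$$\|\Theta w\|_2^2\le2\int_0^1e^{-\tau/\ell}\|w(-\tau,\cdot)\|_2^2\,d\tau.\tag{4.1}$$

Let $\varphi'$ solve (3.7) with data $(f',\zeta)$. Let $v_\ell=v_\delta+\int_\ell^\delta\sigma_uh_u\frac{du}u$ be a deterministic path. Define $\varphi=\varphi'+Y$ by
$$Y_\ell=v_\ell-\int_\ell^\delta\sigma_u(1-\Theta)w_u\,\frac{du}u,\qquad w_u=\hat F_u(\varphi_u)-\hat F_u(\varphi_u').$$
For small $\delta$, Lemma 3.1(a) and the maximum principle give
$$\|Y_\ell-v_\ell\|_\infty\le1,\qquad\sup_\ell\|Y_\ell\|_\infty\le2\sup_\ell\|v_\ell\|_\infty .$$
By construction $\mathsf t\varphi_0=\mathsf t\varphi_0'+\mathsf tv_0$. Moreover, $\varphi$ solves (3.7) from $f'+v_\delta$, with the adapted drift $h+\Theta w$ added to the Brownian motion. By (EB) and (4.1),
$$\operatorname{Ent}\big(Q_{f'}^{\mathsf tv_0}\,\big|\,Q_{f'+v_\delta}\big)\lesssim\int_0^\delta\Big(\|h_\ell\|_2^2+\ell\sup_z\mathbb E\,w_\ell(z)^2\Big)\frac{d\ell}\ell.\tag{4.2}$$
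The second term contributes $O(\delta^{4/5}\sup_\ell\|v_\ell\|_\infty^2)$. Taking $v_\ell=f-f'$ proves (b).

For (c), take $v_\ell=\chi(\ell\gamma)\mathsf hp$, which corresponds to $h_\ell=\sigma_\ell^*C^{-1}\mathsf hp$. The first term in (4.2) is at most $2\|1_{\gamma>1/\delta}\gamma^{1/2}p\|_2^2$. Now use $\|\gamma^{s'}p\|_2\lesssim\|p\|_{C^s}$ for some $s'\in(\frac12,s)$.

For (a), take $f'=0$ and $v_\ell=f$, and include the average over $f\sim\mathbf m$ in $\mathbb E$. In case (P), $w$ is bounded and we are done. In case (Q), (3.10) gives
$$\|Y_\ell(z)\|_{L^{14}}\lesssim\delta^{-1/2},\qquad\|\varphi_\ell(z)\|_{L^{14}}+\|\varphi'_\ell(z)\|_{L^{14}}\lesssim\ell^{-1/2}.$$
Truncation decreases absolute values and differences. So (3.6) and Hölder's inequality yield $\mathbb E\,w_\ell(z)^2\lesssim\delta^{-1}$. The right side of (4.2) is then $O(\delta^{-1}\int_0^\delta d\ell)=O(1)$. ∎

### 4.3 Low-energy states and shifts

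Call a sequence of functions $G_N$ *tame* if, for each $\eta>0$, there are $J$ and uniformly bounded functions $A_N$ of $\psi_{\le J}$ such that
$$\limsup_N\nu(|G_N-A_N|>\eta)\le\eta .$$
Tameness is preserved by continuous functions of finitely many sequences and by approximation in probability.

Let $\Psi_j$ be real orthonormal eigenfunctions of $H_N$, with eigenvalues $0=E_0<E_1\le\dots$ and $\Psi_0=\Omega_N$. Put $\mathcal Z=\operatorname{Tr}e^{-H_N}$ and $u_j=\Psi_j/\sqrt\rho$. Since $\rho=\mathcal Z^{-1}\sum_je^{-E_j}\Psi_j^2$, we have $u_j^2\le\mathcal Ze^{E_j}$.

**Proposition 4.3.** *Every sequence $u_j$ with bounded $E_j$ is tame, and so is $1/u_0$. Moreover, $\liminf_NE_1>0$.*

*Proof.* We first show that a sequence with $|G|\le1$ and bounded $\mathcal D(G)$ is tame. By Lemma 4.1, $\mathbb Q|G(\psi)-\bar G(f)|=o_\delta(1)$. By Lemma 4.2(a) and (2.2), the same holds for $\mathbb Q'$. Hence
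$$\mathbf m\big|\bar G(f)-\Gamma(\mathsf tf)\big|=o_\delta(1),\qquad\Gamma(y)=\int G(y+w)\,Q_0(dw).$$
It follows that $\mu|G(\psi)-\Gamma(\mathsf t\varphi_\delta)|=o_\delta(1)$. By (3.3), $\mathsf t\varphi_\delta=\chi(\delta\gamma)\psi+\mathsf tB_\delta$. Averaging over $B_\delta$ approximates $G$ by a function of $\psi_{\le\pi/\delta}$, as required.

The ground state representation gives $\int\|\nabla(\Psi_j/\Psi_0)\|_2^2\,\Psi_0^2\,d\psi=2E_j$. Therefore
$$\mathcal D(\log u_0)=\int\|\nabla(\sqrt\rho/\Psi_0)\|_2^2\,\Psi_0^2\,d\psi\le2\sum_jE_je^{-E_j}\lesssim1,$$
by Proposition 3.3(iv). From $\nabla u_j=u_0\nabla(\Psi_j/\Psi_0)+u_j\nabla\log u_0$ we obtain $\mathcal D(u_j)\lesssim E_j+e^{E_j}$. So $u_j$ is tame.

Let $G_R=\vartheta(R^{-1}\log u_0)$, where $\vartheta$ is smooth and increasing, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[-\frac12,\infty)$. Then $\mathcal D(G_R)\lesssim R^{-2}$. By Lemma 4.1, $\limsup_N\operatorname{Var}_\nu G_R\to0$ as $R\to\infty$.

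Since $\nu(u_0^2)=1$ and $u_0^2\le\mathcal Z$, the set $\{u_0^2\ge\frac12\}$ has probability at least $1/(2\mathcal Z)$. On this set $G_R=1$ for large $R$. Thus
$$\lim_{R\to\infty}\limsup_N\nu(u_0<e^{-R/2})=0,\tag{4.3}$$
and $1/u_0$ is tame.

Finally, suppose that $E_1\to0$ along a subsequence. We have
$$\mathcal D\big(G_R\tanh(u_1/u_0)\big)\lesssim e^{2R}E_1+R^{-2}.$$
By Lemma 4.1 and (4.3), the variance of $\tanh(u_1/u_0)$ tends to zero. As $u_1/u_0$ is tight, there are bounded constants $c_N$ with $u_1-c_Nu_0\to0$ in probability, and hence in $L^2(\nu)$. This contradicts the orthonormality of $u_0$ and $u_1$. ∎

**Lemma 4.4.** *Fix $\delta'>0$. If the $Z_N$ are uniformly bounded functions of $(\varphi_\ell)_{\ell\ge\delta'}$, then the conditional expectations $\mu(Z_N|\psi)$ are tame.*

*Proof.* Let $\delta\le\delta'$. Given $\varphi_\delta$, the variable $Z$ is independent of $\varphi$. We may therefore assume $Z=Z(\varphi_\delta)$. The measure $\mu(Z|\psi)\nu$ is then within $o_\delta(1)$ of $\int Z(f)Q_f\,\mathbf m(df)$.

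Suppose $f,f'\in\mathcal G_\delta$ agree at all times in $\frac1m\mathbb Z$. By Lemma 4.2(b), $\|Q_f-Q_{f'}\|\lesssim_\delta m^{-1/4}$. For large $m$ we may thus replace $Z$ by its $\mathbf m$-conditional expectation given the values of $f$ at these times.

Return to $\mu$ and average over $B_\delta$. This reduces us to a bounded function $Z$ of some $\psi_{\le J}$ and of $\varphi$ at times in $[\frac1m,1-\frac1m]$. The Feynman–Kac formula gives
$$\mu(Z|\psi)\rho(\psi)=\mathcal Z^{-1}\langle k_\psi,O(\psi_{\le J})k_\psi\rangle,\qquad k_\psi=e^{-H_N/m}(\psi,\cdot),$$
where $O$ is an operator with $\|O\|\le\|Z\|_\infty$.

By Proposition 3.3(iv), $\int\|k_\psi\|^2d\psi$ is bounded, and
$$\int\|1_{H_N>E}k_\psi\|^2d\psi=\operatorname{Tr}\big(1_{H_N>E}e^{-2H_N/m}\big)$$
is uniformly small for large $E$. Up to a small error in $L^1(\nu)$, the function $\mu(Z|\psi)$ is therefore a sum of boundedly many terms $c_{ij}(\psi_{\le J})u_iu_j$, with bounded $c_{ij}$ and $E_i,E_j\le E$. Such a sum is tame. ∎

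**Proposition 4.5.** *For a trigonometric polynomial $p$, the densities $d\nu^p/d\nu$ are tame and uniformly integrable. For $s>1/2$,*
$$\lim_{\eta\to0}\ \limsup_N\ \sup_{\|p\|_{C^s}\le\eta}\|\nu^p-\nu\|=0 .$$

*Proof.* Let $v=\chi(\delta\gamma)\mathsf hp$. We have $\|v\|_{(\delta)}\le T_\delta/2$ in both situations: for a fixed polynomial when $\delta$ is small, and for fixed $\delta$ when $\eta$ is small.

Translate $\mathbf m$ by $v$ and discard the part outside $\mathcal G_\delta$. The discarded mass is $o_\delta(1)$, by Lemma 3.2 and Proposition 3.3(i). What remains is $\varrho\,\mathbf m$, where
$$\varrho(f)=1_{\mathcal G_\delta}(f-v)\exp\Big(V_\delta(f)-V_\delta(f-v)+(j,\mathsf tf)-\tfrac12(j,\mathsf tv)\Big),\qquad j=(\mathsf tC\mathsf t^*)^{-1}p .$$
Only modes of $j$ with $\gamma\le2/\delta$ enter. Thus $\varrho$ is bounded on $\mathcal G_\delta$ uniformly in $N$, and $\mathbf m(\varrho)\le1$. Lemma 4.2(c) gives
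$$\Big\|\nu^p-\int\varrho(f)Q_f\,\mathbf m(df)\Big\|=o_\delta(1).\tag{4.4}$$
For fixed $\delta$ and $\eta\to0$, Lemma 3.1(c) shows that $\varrho\to1$ uniformly on $\mathcal G_\delta\cap(\mathcal G_\delta+v)$. This set has $\mathbf m$-measure $1-o_\delta(1)$, which proves the second assertion.

For the first, Proposition 3.3(ii) and $\mathbf m(\varrho)\le1$ turn (4.4) into
$$\big\|d\nu^p/d\nu-\mu\big(\varrho(\varphi_\delta)1_{\mathcal E_\delta}\,\big|\,\psi\big)\big\|_{L^1(\nu)}=o_\delta(1).$$
This gives uniform integrability. Keep $\delta$ fixed and drop from $\mathcal E_\delta$ the conditions on $\zeta_\ell$ for $\ell<\delta'$. By Lemma 3.2 and Proposition 3.3(i), this changes the event by a set of probability $o_{\delta'}(1)$. Lemma 4.4 now applies. ∎

## 5 The continuum limit of the interacting vacua

### 5.1 Limit of dynamics

Let $\nu_N^0=\Omega_N^2\,d\psi$. By Propositions 3.3(iv) and 4.3, the joint law of the Euclidean field at two fixed times in the Gibbs state approaches its vacuum law as $\beta\to\infty$. The convergence is in total variation and is uniform for large $N$. By Proposition 3.3(iii), the vacuum two-time laws of $\psi_{\le J}$ therefore converge in total variation.

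Let $\nu^0_\infty$ be the resulting law of the time-zero field, and put $\mathcal H=L^2(\nu^0_\infty)$ and $\Omega=1$. For $v_N\in\mathcal H_N$ and $v\in\mathcal H$, write $v_N\to v$ if for each $\eta>0$ some cylinder function $A$ satisfies
$$\|v-A\|<\eta,\qquad\limsup_N\|v_N-A\Omega_N\|<\eta .$$
Inner products of convergent sequences converge. For uniformly bounded operators, write $B_N\to B$ if $v_N\to v$ implies $B_Nv_N\to Bv$. This convergence respects products, and it can be tested on a dense set of limits.

Call $v_N$ a *tame sequence of vectors* if, up to an arbitrarily small error in $\limsup_N\|\cdot\|$, it equals $A_N\Omega_N$ with uniformly bounded functions $A_N$ of a fixed $\psi_{\le J}$. If $G_N$ is tame and $G_N^2$ is uniformly integrable under $\nu$, then $G_N\sqrt\rho$ is such a sequence. To see this, truncate $G_N/u_0$ and use Proposition 4.3. In particular, the following are tame:

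- eigenvectors of bounded energy;
- $\sqrt\rho$;
- $e^{i\Pi(p)}\sqrt\rho$, for a trigonometric polynomial $p$.

**Lemma 5.1.** *A tame sequence of real vectors $v_N$ converges under either of the following conditions.*

*(a) For every $J$, the $\psi_{\le J}$-marginals of $v_N\Omega_N\,d\psi$ converge in total variation.*

*(b) $v_N\ge0$, and the same holds for $v_N^2\,d\psi$.*

*Proof.* Suppose $\|v_N-A_N\Omega_N\|\le\eta$ with $|A_N|\le R$. In case (b) we may take $A_N\ge0$. In the two cases put, respectively,
$$a_N'=\nu^0_N\big(v_N/\Omega_N\,\big|\,\psi_{\le J}\big),\qquad a_N'=\nu^0_N\big(v_N^2/\Omega_N^2\,\big|\,\psi_{\le J}\big)^{1/2}.$$
Then $\|(a_N'-A_N)\Omega_N\|\le\eta$, and this persists after truncating $a_N'$ to $[-R,R]$. The truncated functions converge in probability, being determined by ratios of $L^1$-convergent densities. So $v_N$ is within $2\eta$ of a convergent sequence, for every $\eta$. ∎

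**Proposition 5.2.** *There is a self-adjoint $H\ge0$ on $\mathcal H$ such that $F(H_N)\to F(H)$ for all bounded continuous $F$. The operators $e^{-\beta H}$ are trace class. The eigenvalues of $H_N$ converge to those of $H$, with multiplicity, and $\ker H=\mathbb C\Omega$.*

*Proof.* For a cylinder function $A$ and $\tau>0$, the sequence $e^{-\tau H_N}A\Omega_N$ is tame, by expansion in eigenvectors. It converges by Lemma 5.1(a). The limits define a semigroup of self-adjoint contractions. It is strongly continuous, because for Lipschitz $A$
$$\langle A\Omega_N,(1-e^{-\tau H_N})A\Omega_N\rangle\le\tfrac\tau2\sup\|\nabla A\|_2^2 .$$
Let $-H$ be its generator. Stone–Weierstrass gives the convergence for $F\in C_0([0,\infty))$, and an energy cutoff extends it to bounded $F$. The trace bounds pass to the limit by Fatou's lemma.

It remains to show that no eigenvector is lost. Let $v_N$ be normalized eigenvectors with bounded eigenvalues $E$, and suppose $\|v_N-A_N\Omega_N\|\le\eta$ as above. Let $\mathsf P_J$ project onto functions of $\psi_{\le J}$ times the ground state. Then $v_N$ is within $O(\eta)$ of $e^E\mathsf P_Je^{-H_N}A_N\Omega_N$.

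By convergence of the two-time laws, this vector differs by $o(1)$ from $e^E(\mathsf P_Je^{-H}A_N)\Omega_N$. The functions $\mathsf P_Je^{-H}A_N$ are uniformly bounded and precompact in $\mathcal H$. A diagonal argument gives a convergent subsequence of $v_N$. Hence the eigenvalues converge, and the gap in Proposition 4.3 gives $\ker H=\mathbb C\Omega$. ∎

### 5.2 Scaling limits of ground states

**Proposition 5.3.** *Let $\frac12<s<1$. There is a representation $W(q,p)$ of the Weyl relations on $\mathcal H$, strongly continuous in $q,p\in C^s(\mathbb T)$, such that*
$$W_N(I_Nq,I_Np)\to W(q,p).$$
*Its restriction to trigonometric polynomials is irreducible. The law of $\Phi(1)$ in $\Omega$ is not Gaussian.*

*Proof. Convergence.* By Lemma 5.1(b), $\sqrt\rho$ converges to a function $w$. It is bounded below by a positive constant, since $u_0$ is uniformly bounded. So the vectors $A\sqrt\rho$, with $A$ a Lipschitz cylinder function, have limits dense in $\mathcal H$.

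Let $q,p$ be trigonometric polynomials. The convergence of $e^{i\Phi(q)}$ is immediate. The vectors $e^{i\Pi(p)}\sqrt\rho$ converge by Lemma 5.1(b). Hence $e^{i\Pi(p)}$ converges, to the unitary that shifts the argument and multiplies by the square root of the Radon–Nikodym derivative.

By (3.10),
$$\nu\big((\psi,q)^2\big)\lesssim(q,\gamma^{-1}q).\tag{5.1}$$
Also $\|(e^{i\Pi(p)}-1)\sqrt\rho\|^2\le\|\nu^p-\nu\|$. Together with Proposition 4.5, these bounds show that for $s'>\frac12$ and every convergent $v_N$,
$$\lim_{\eta\to0}\ \limsup_N\ \sup_{\|q\|_{C^{s'}},\|p\|_{C^{s'}}\le\eta}\|(W_N(q,p)-1)v_N\|=0.\tag{5.2}$$
Take $\frac12<s'<s$. Functions in $C^s$ are $C^{s'}$-limits of trigonometric polynomials. The maps $I_N$ are uniformly bounded in $C^{s'}$, and $\|I_Nq-q\|_{C^{s'}(\Lambda_N)}\to0$ for smooth $q$. Thus (5.2) gives both convergence and continuity.

*Irreducibility.* The operators $e^{i\Phi(q)}$ generate the maximal abelian algebra $L^\infty(\nu^0_\infty)$. So the commutant consists of the bounded functions invariant under shifts by trigonometric polynomials. Let $0\le m\le1$ be such a function. By Fubini's theorem, for every $J'$ it agrees almost everywhere with a function of the modes $|k|>J'$.

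Work with the equivalent measure $\nu_\infty=w^2\nu_\infty^0$, which is the limit of $\nu$. Given $\eta$, choose a function $A$ of some $\psi_{\le J}$ with $\nu_\infty|m-A|\le\eta$. Take $\delta<1/(1+J)$ small. Then choose a function $A'$ of finitely many modes $|k|>\pi/\delta$ with $\nu_\infty|m-A'|\le\eta$. Both can be taken with values in $[0,1]$. We obtain
$$\mathbb Q|A(\mathsf tf)-A'(\psi)|\le2\eta+o_\delta(1).$$
By Lemma 4.2(a) and (2.2), the same expectation under $\mathbb Q'$ tends to zero with $\eta$ and $\delta$. Under $\mathbb Q'$ the two variables are independent, because $f$ has no modes $|k|>\pi/\delta$. Hence $A$ is close to a constant, and $m$ is constant.

*Non-Gaussianity.* Let $\mathsf X=(2L)^{-d}\Phi(1)$. Proposition 3.3 gives $\log\operatorname{Tr}e^{-(H_N-h\mathsf X)}\lesssim1+|h|^{4/3}$, so
$$h\mathsf X\le H_N+O(1+|h|^{4/3}).$$
The normalized vector $e^{a\mathsf X}\Omega_N$ has energy $O(a^2)$. Taking $|h|=1+|a|^{3/2}$ bounds the mean of $\mathsf X$ in this vector by $O(1+|a|^{1/2})$. Integration in $a$ gives
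$$\log\nu_N^0(e^{2a\mathsf X})\lesssim1+|a|^{3/2}.$$
This bound passes to the limit. The limit law has a density, by convergence in total variation, so it cannot be Gaussian. ∎

### 5.3 Density of the wavelet observables

Define $\pi(\alpha^N_\infty(W_N(q,p)))=W(R^N_\infty q,R^N_\infty p)$ and $\mathcal A(S)=\pi(\mathcal W_\infty(S))''$.

**Lemma 5.4.** *For $K\ge2$, the algebra $\mathcal A(S)$ is generated by the $W(q,p)$ with $q,p\in C_c^\infty(S)$.*

*Proof.* Choose $s\in(\frac12,1)$ with $\phi\in C^s$. For smooth $q$, the partition of unity gives
$$R^N_\infty I_Nq-q=\sum_x\big((I_Nq)(x)-q\big)\phi_{N,x}.$$
Each term is $O(\varepsilon)$ in supremum norm and $O(\varepsilon^{1-s})$ in $C^s$, and the supports have bounded overlap. So $R^N_\infty I_Nq\to q$ in $C^s$. If $q\in C_c^\infty(S)$, then for large $N$ only functions $\phi_{N,x}$ supported in $S$ occur.

Conversely, mollification approximates each such $\phi_{N,x}$ by elements of $C_c^\infty(S)$, in $C^{s'}$ for $\frac12<s'<s$. Both inclusions now follow from the continuity of $W$. ∎

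### 5.4 Locality by Lieb–Robinson bounds

**Proposition 5.5.** *Let $\xi=(q,p)$ and $\xi'=(q',p')$ be smooth, with supports at distance $D>|t|$. Then $e^{itH}W(\xi)e^{-itH}$ commutes with $W(\xi')$.*

*Proof.* Assume $t\ge0$; the other sign is the same.

*Truncation.* Replace the single-site potential $U={:}P_N{:}_{a_N}$ by $\tilde U(u)=U(u)\chi(|u|/T_\varepsilon)$, and call the resulting Hamiltonian $\tilde H_N$. Write $\tilde U(u)=\int\hat U(w)e^{iwu}dw$. Scaling gives
$$\varkappa:=\int w^2|\hat U(w)|\,dw\lesssim T_\varepsilon^{\,n-2}=o(\varepsilon^{-2}).$$
By (3.10), the function $H_N-\tilde H_N$ is $O(\varepsilon^m)$ in $L^2(\nu)$ for every $m$. Unit vectors in the spectral subspace $H_N\le E$ satisfy $|v|^2\le\mathcal Ze^E\rho$. Duhamel's formula therefore gives
$$\|(e^{it\tilde H_N}-e^{itH_N})1_{H_N\le E}\|\to0 .$$
With Proposition 5.2, this shows that $e^{it\tilde H_N}\to e^{itH}$.

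*Harmonic propagation.* On $\varepsilon\mathbb Z^d$, let $\mathsf D_t$ be the matrix of $\gamma^{-1}\sin(t\gamma)$. Its symbol is entire in $k$. Shift $k$ by an imaginary vector of length $\vartheta/\varepsilon$. The inequality $|\operatorname{Im}\sqrt{z\cdot z}|\le|\operatorname{Im}z|$ for complex vectors gives $|\operatorname{Im}\gamma|\le2\varepsilon^{-1}\sinh(\vartheta/2)$. Hence
$$|\mathsf D_t(x,y)|\le t\exp\big((2t\sinh(\vartheta/2)-\vartheta|x-y|)/\varepsilon\big)\qquad(\vartheta\ge0).$$
Fix $v>1$ with $vt<D$, and $\vartheta>0$ with $\sinh\vartheta<v\vartheta$. Using the bound with parameters $0$ and $2\vartheta$, we obtain
$$\sum_y|\mathsf D_t(x,y)|e^{\vartheta|x-y|/\varepsilon}\lesssim t(1+t/\varepsilon)^de^{t\sinh\vartheta/\varepsilon}.\tag{5.3}$$
Periodization gives (5.3) on the torus. The same estimate holds for $\cos(t\gamma)$ and $\gamma\sin(t\gamma)$, with prefactors polynomial in $\varepsilon^{-1}$.

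*Anharmonic propagation.* Let $\tilde\eta_t$ be the Heisenberg evolution of $\tilde H_N$. Let $B=W_N(I_N\xi')$, with support $S'$, and set
$$g_y(t)=\sup_{w\ne0}|w|^{-1}\big\|[\tilde\eta_t(e^{iw\Phi(y)}),B]\big\| .$$
For lattice data $(q,p)$, let $(q_t,p_t)$ be their harmonic evolution. The operator $G(t')=\tilde\eta_{t'}(W_N(q_{t-t'},p_{t-t'}))$ satisfies $G'=i\tilde\eta_{t'}(\mathsf L)G$, where
$$\mathsf L=\varepsilon^d\sum_y\Big(\tilde U(\Phi(y))-\tilde U\big(\Phi(y)+p_{t-t'}(y)\big)\Big)$$
is bounded and self-adjoint. In the equation for $[G,B]$, the term $i\tilde\eta_{t'}(\mathsf L)[G,B]$ preserves the norm. Expanding the other term by the Fourier transform gives
$$\|[\tilde\eta_t(W_N(q,p)),B]\|\le\|[W_N(q_t,p_t),B]\|+\varkappa\int_0^t\varepsilon^d\sum_y|p_{t-t'}(y)|\,g_y(t')\,dt'.\tag{5.4}$$
Bounding the commutators in that expansion by $2$ instead shows that $g_y$ is locally bounded.

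For $W_N(q,p)=e^{iw\Phi(x)}$ we have $\varepsilon^d|p_t(y)|=|w\mathsf D_t(x,y)|$. Let
$$\Gamma=\sup_{y,\ t'\le t}g_y(t')\,e^{\vartheta(\operatorname{dist}(y,S')-vt')/\varepsilon}.$$
The right side of (5.3), multiplied by $e^{-\vartheta vt/\varepsilon}$, has integral $O(\varepsilon^2)$ over $t\ge0$. So (5.4) gives $\Gamma\le\varepsilon^{-O(1)}+O(\varkappa\varepsilon^2)\Gamma$, and thus $\Gamma\le\varepsilon^{-O(1)}$. Inserting this in (5.4) yields
$$\big\|[\tilde\eta_t(W_N(I_N\xi)),B]\big\|\le\varepsilon^{-O(1)}e^{-\vartheta(D-vt)/\varepsilon}\longrightarrow0 .$$
All factors in the commutator converge, which proves the assertion. ∎

### 5.5 The main theorem

**Theorem 5.6.** *Let $K\ge2$, and let $H_N$ be any of the models (F), (P), (Q).*

*(1) For each $N$, the states $\omega^{(N)}_M$ converge weak\* as $M\to\infty$. The scaling limit $\omega^{(\infty)}_\infty$ is regular and pure, with GNS triple $(\pi,\mathcal H,\Omega)$. In cases (P) and (Q) it is not quasi-free.*

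*(2) The eigenvalues of $H_N$ converge, with multiplicity, to those of $H$. The ground state $\Omega$ is unique, and $\operatorname{Tr}e^{-\beta H}<\infty$ for all $\beta>0$. For $B_1,\dots,B_m\in\mathcal W_N$,*
$$\lim_{N'\to\infty}\Big\langle\Omega_{N'},\prod_je^{it_jH_{N'}}\alpha^N_{N'}(B_j)e^{-it_jH_{N'}}\,\Omega_{N'}\Big\rangle=\Big\langle\Omega,\prod_je^{it_jH}\pi(\alpha^N_\infty(B_j))e^{-it_jH}\,\Omega\Big\rangle,$$
*locally uniformly in the times.*

*(3) The algebras $\mathcal A(S)$ form a time-zero net with Hamiltonian $H$ and propagation speed $c=1$. The net does not depend on $K$. In case (F) it is the free net of mass $\sqrt{1+r}$.*

*For $K=1$, no limit point of the renormalized states is regular.*

*Proof.* Consider (P) and (Q) first. The functions $R^N_\infty q$ are Hölder continuous with exponent above $1/2$. So (2.1) and Proposition 5.3 give $\alpha^N_{N'}(B)\to\pi(\alpha^N_\infty(B))$ for Weyl operators $B$, and by norm density for all $B\in\mathcal W_N$. With Lemma 5.4 for $S=\mathbb T$, this proves (1).

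Proposition 5.2 also gives $e^{it_{N'}H_{N'}}\to e^{itH}$ whenever $t_{N'}\to t$. This proves (2).

The limiting two-time laws are invariant under dyadic translations, and by continuity under all of $\mathbb T$. Translations thus act on $\mathcal H$ by a strongly continuous unitary group. This group fixes $\Omega$, commutes with $H$ and acts covariantly on $W$. Lemma 5.4 gives covariance of $\mathcal A(S)$ and independence of $K$. Proposition 5.5 gives $c=1$.

In case (F), $\Omega_N$ is a product of Gaussians over the Fourier modes, with frequencies converging to $(1+r+k^2)^{1/2}$. The convergence statements of Propositions 5.2 and 5.3 then hold mode by mode, with the irreducible Fock representation as limit. The bound (5.2) follows from
$$\|(W_N(q,p)-1)\Omega_N\|^2\lesssim(q,\gamma^{-1}q)+(p,\gamma p)$$
and the Weyl relations. Lemma 5.4 is unchanged, and the free field has propagation speed one.

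Finally let $K=1$, and let $p=R^N_\infty p_0$ be a nonconstant step function. Then $p\notin H^{1/2}(\mathbb T)$, so $p_{N'}=I_{N'}p$ satisfies $(p_{N'},\gamma p_{N'})\to\infty$. Put
$$q_{N'}=\frac{\pi\,\gamma p_{N'}}{(p_{N'},\gamma p_{N'})}.$$
The bound (5.1) holds in the ground state in all three cases, so $\|(e^{i\Phi(q_{N'})}-1)\Omega_{N'}\|\to0$. Since $e^{i\Phi(q_{N'})}$ anticommutes with $e^{i\Pi(p_{N'})}$, the expectation of the latter tends to zero. The same applies to every nonzero multiple of $p$, which excludes regularity. ∎

## 6 Outlook

Our constants depend on $L$. The infinite volume limit, which [MMST] treats for the free field, is not established here for the interacting models.

The dynamics converges in the sense of Section 5.1. We do not claim the other form of convergence proved in [MMST] for the free field, in which the evolved lattice observable is first embedded in the limit representation.

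We have also not compared our $\Phi^4_3$ limit with those obtained from other cutoffs, such as [BGu]. We expect agreement after a finite change of $r$.

For $d\ge3$, the triviality theorems for Euclidean lattices (see [AD] and the references there) suggest that quartic interactions have only Gaussian scaling limits. Proving this for the Hamiltonian lattice would complement Theorem 5.6.

## References

[AD] M. Aizenman, H. Duminil-Copin, Marginal triviality of the scaling limits of critical 4D Ising and $\phi^4_4$ models, Ann. of Math. 194 (2021).

[B] V. I. Bogachev, *Gaussian Measures*, AMS, 1998.

[BFS] D. Brydges, J. Fröhlich, A. Sokal, A new proof of the existence and nontriviality of the continuum $\varphi^4_2$ and $\varphi^4_3$ quantum field theories, Commun. Math. Phys. 91 (1983).

[BG1] N. Barashkov, M. Gubinelli, A variational method for $\Phi^4_3$, Duke Math. J. 169 (2020).

[BG2] N. Barashkov, M. Gubinelli, The $\Phi^4_3$ measure via Girsanov's theorem, arXiv:2004.01513.

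[BGu] N. Barashkov, T. S. Gunaratnam, The Markov property for $\varphi^4_3$ on the cylinder, arXiv:2506.21466.

[D] I. Daubechies, *Ten Lectures on Wavelets*, SIAM, 1992.

[FILS] J. Fröhlich, R. Israel, E. H. Lieb, B. Simon, Phase transitions and reflection positivity I, Commun. Math. Phys. 62 (1978).

[FSS] J. Fröhlich, B. Simon, T. Spencer, Infrared bounds, phase transitions and continuous symmetry breaking, Commun. Math. Phys. 50 (1976).

[FU] D. Feyel, A. S. Üstünel, The notion of convexity and concavity on Wiener space, J. Funct. Anal. 176 (2000).

[G] J. Glimm, Boson fields with the ${:}\Phi^4{:}$ interaction in three dimensions, Commun. Math. Phys. 10 (1968).

[GH] M. Gubinelli, M. Hofmanová, A PDE construction of the Euclidean $\Phi^4_3$ quantum field theory, arXiv:1810.01700.

[GJ1] J. Glimm, A. Jaffe, Positivity of the $\phi^4_3$ Hamiltonian, Fortschr. Phys. 21 (1973).

[GJ2] J. Glimm, A. Jaffe, *Quantum Physics*, 2nd ed., Springer, 1987.

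[GRS] F. Guerra, L. Rosen, B. Simon, The $P(\phi)_2$ Euclidean quantum field theory as classical statistical mechanics, Ann. of Math. 101 (1975).

[HM] M. Hairer, K. Matetski, Discretisations of rough stochastic PDEs, Ann. Probab. 46 (2018).

[HMS] M. Hairer, J. Mattingly, M. Scheutzow, Asymptotic coupling and a general form of Harris' theorem with applications to stochastic delay equations, Probab. Theory Relat. Fields 149 (2011).

[HS] M. Hairer, R. Steele, The $\Phi^4_3$ measure has sub-Gaussian tails, arXiv:2102.11685.

[KS] K. Kuwae, T. Shioya, Convergence of spectral structures, Comm. Anal. Geom. 11 (2003).

[L] J. Lehec, Representation formula for the entropy and functional inequalities, Ann. Inst. H. Poincaré Probab. Statist. 49 (2013).

[LS] M. Lemm, O. Siebert, On the lattice $\phi^4$ model: Lieb–Robinson bounds and digital quantum simulation, arXiv:2611.41799.

[MMST] V. Morinelli, G. Morsella, A. Stottmeister, Y. Tanimoto, Scaling limits of lattice quantum fields by wavelets, arXiv:2010.11121.

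[NRSS] B. Nachtergaele, H. Raz, B. Schlein, R. Sims, Lieb–Robinson bounds for harmonic and anharmonic lattice systems, arXiv:0712.3820.

[OS] T. J. Osborne, A. Stottmeister, Conformal field theory from lattice fermions, arXiv:2107.13834.

[P] J. Polchinski, Renormalization and effective Lagrangians, Nucl. Phys. B 231 (1984).

[RT] M. Rodriguez Zarate, T. Thiemann, Hamiltonian renormalisation VIII. $P(\Phi)_2$ quantum field theory, arXiv:2505.13030.

[SKK] C. Shang, D. Kim, T. Kuwahara, Polynomial and almost-linear light cones in lattice $\phi^4$ systems, arXiv:2612.09592.
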